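\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathsf{C}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\inj}{\mathrm{in}}
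\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\To}{\Rightarrow}
\newcommand{\tup}[1]{\langle #1\rangle}

\begin{document}

\title{Which Distributive Laws Have a Presentation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonsangue, Hansen, Kurz and Rot proved, under assumptions on coequalisers and epimorphisms, that a distributive law of a monad over a functor $F$ passes to a quotient monad exactly when it preserves the equations. We remove all of these assumptions: it is enough that the quotient monad exists. The result is a special case of a description of all laws of the quotient monad. We then determine when every such law comes from a law on terms. For an accessible set functor $F$, every abstract GSOS law over $F$ of an accessible monad is a quotient of a law on terms if and only if $F$ is polynomial on non-empty sets. The same holds for laws over the cofree comonad and, once $F\emptyset$ is normalised, for plain laws. For finitary $F$, operations of countable arity suffice to produce a law without a presentation, and this bound is optimal. Accessibility of $F$ cannot be dropped.
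\end{abstract}

\maketitle

\section{Introduction}

A semantics of programs or automata has to relate the operations that build systems to the observations that can be made of them. When the operations are given by a monad $\T$ and the observations by a functor $F$, this relation can be expressed by a distributive law $\lambda\colon TF\To FT$. Such a law makes the semantics compositional, solves guarded equations, and justifies coinduction up to context~\cite{TP,Bartels}. For a monad of terms it is given by one rule for each operation symbol. For a monad that also involves equations it can be much harder to write down.

Bonsangue, Hansen, Kurz and Rot~\cite{BHKR} proposed to \emph{present} a law in the way one presents a monad: give a law $\lambda$ on terms, and divide by the equations. Their main theorem~\cite[Theorem~4.3]{BHKR} says that $\lambda$ passes to the quotient monad if and only if it preserves the equations. The theorem is limited in two ways. First, it assumes that the category of algebras has coequalisers and that three functors send regular epimorphisms to epimorphisms. Examples in~\cite{BHKR} show that this can fail over posets and over abelian groups. Second, it reaches only those laws of the quotient monad that come from some $\lambda$, and it does not say which laws these are.

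The main contribution of this paper is to settle both points. We show that the theorem holds in any category, for any monad and any equations, as soon as the quotient monad exists (Theorem~\ref{thm:descent}). We derive it from a description of \emph{all} laws of the quotient monad (Theorem~\ref{thm:all}). This part develops two remarks in~\cite{BHKR}, and its proofs are elementary.

Our main result, Theorem~\ref{thm:main}, identifies the accessible set functors for which the method of presentations is complete. Up to the value at the empty set, they are exactly the polynomial functors. So the method misses nothing for streams and deterministic automata, but it misses some law for every other kind of accessible behaviour. This includes finitely branching, probabilistic and weighted systems, and no change of signature helps. For finitely branching transition systems, determinisation is a law without a presentation. The general case is proved by a diagonal argument, which needs no assumption about weak pullbacks.

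Two further results show that the theorem is sharp. Over the full powerset functor, which is not accessible, every GSOS law of an accessible monad has a presentation. Over the free Boolean algebra functor, which is finitary and not polynomial, every GSOS law of a \emph{finitary} monad has one, so our counterexamples must sometimes use an operation of infinite arity.

\textit{Outline.} Sections~\ref{sec:monads} and~\ref{sec:laws} fix terminology for quotient monads and distributive laws. Section~\ref{sec:quot} describes the laws of a quotient monad on an arbitrary category. Section~\ref{sec:pres} proves the characterisation of polynomial functors and its sharpness. Section~\ref{sec:conc} discusses related work and open questions.

\section{Monads, Equations and Free Algebras}\label{sec:monads}

Let $\T=\tup{T,\eta,\mu}$ be a monad on a category $\C$, and let $\Alg(\T)$ be its category of algebras. As in~\cite{BHKR}, \emph{equations} $\E=\tup{E,l,r}$ consist of an endofunctor $E$ and two natural transformations $l,r\colon E\To T$. An algebra $\tup{A,\alpha}$ \emph{satisfies} $\E$ if $\alpha\circ l_A=\alpha\circ r_A$. These algebras form a full subcategory $\Alg(\T,\E)$.

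\begin{definition}\label{def:quot}
The \emph{quotient of $\T$ by $\E$ exists} if the forgetful functor $\Alg(\T,\E)\to\C$ has a left adjoint. The \emph{quotient monad} $\K=\tup{K,\eta',\mu'}$ is the monad of this adjunction.
\end{definition}

This is the monad of~\cite[Definition~2.5]{BHKR}. There it is constructed under the assumptions that $\Alg(\T)$ has coequalisers and that $U$, $TU$ and $EU$ send regular epimorphisms to epimorphisms, where $U\colon\Alg(\T)\to\C$ is the forgetful functor. We make none of these assumptions.

Write $\tup{KX,a_X}$ for the free object of $\Alg(\T,\E)$ on $X$. The arrows $Kf$ and $\mu'_X$ are $\T$-homomorphisms. We shall use freeness mostly in the following form.
\begin{itemize}
\item[(U)] Two $\T$-homomorphisms from $\tup{KX,a_X}$ to an algebra satisfying $\E$ are equal if they agree on $\eta'_X$.
\end{itemize}
Let $q_X=a_X\circ T\eta'_X\colon TX\to KX$ be the homomorphism that extends $\eta'_X$.

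\begin{lemma}\label{lem:q}
We have $a_X=\mu'_X\circ q_{KX}$, and $q$ is a monad morphism with $q\circ l=q\circ r$.
\end{lemma}

\begin{proof}
Since $\mu'_X$ is a homomorphism, $\mu'_X\circ q_{KX}=a_X\circ T\mu'_X\circ T\eta'_{KX}=a_X$. Hence $q_X\circ\mu_X=a_X\circ Tq_X=\mu'_X\circ q_{KX}\circ Tq_X$. Also $q$ is natural and $q\circ\eta=\eta'$. Finally, $q_X\circ l_X=a_X\circ l_{KX}\circ E\eta'_X$, the same holds for $r$, and $a_X$ satisfies $\E$.
\end{proof}

\begin{example}\label{ex:lp}
If $\C$ is locally presentable and $T$ is accessible, the quotient exists for every $\E$. Indeed, $\Alg(\T)$ is then locally presentable, hence complete, wellpowered and cowellpowered~\cite{AR}. The subcategory $\Alg(\T,\E)$ is closed under products and subobjects, so it is reflective~\cite[Section~16]{AHS}. This covers both cases in~\cite[Example~2.3]{BHKR} where the assumptions of that paper fail: a state monad on posets, and the equations for torsion-free abelian groups.
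\end{example}

\section{Distributive Laws and Liftings}\label{sec:laws}

The definitions and facts in this section are standard; see~\cite{TP,Bartels,PW,LPW}.

A \emph{(plain) distributive law} of $\T$ over an endofunctor $F$ is a natural transformation $\lambda\colon TF\To FT$ such that
\[
\lambda\circ\eta_F=F\eta,\qquad \lambda\circ\mu_F=F\mu\circ\lambda_T\circ T\lambda .
\]
It lifts $F$ to the endofunctor $F_\lambda\tup{A,\alpha}=\tup{FA,F\alpha\circ\lambda_A}$ of $\Alg(\T)$. It is a law over a copointed functor $\tup{F,\epsilon}$ if $\epsilon_T\circ\lambda=T\epsilon$. It is a law over a comonad $\tup{F,\epsilon,\gamma}$ if in addition $\gamma_T\circ\lambda=F\lambda\circ\lambda_F\circ T\gamma$. A \emph{GSOS law} over $F$ is a law over the copointed functor $\tup{\Id\times F,\pi_1}$.

Let $\lambda$ and $\kappa$ be laws of monads $\T$ and $\K$ over the same functor $F$. A monad morphism $q\colon T\To K$ is a \emph{morphism of laws} $\lambda\To\kappa$ if $\kappa\circ q_F=Fq\circ\lambda$.

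Suppose that $F$ generates a cofree comonad $D$. Laws of $\T$ over $D$ then correspond to liftings $\overline T$ of the monad $\T$ to the category $\Coalg(F)$. Morphisms of laws correspond to monad morphisms whose components are coalgebra morphisms. We write $\overline Tc\colon TX\to FTX$ for the structure that a lifting assigns to $c\colon X\to FX$.

A plain law $\lambda$ induces the GSOS law $\tup{T\pi_1,\lambda\circ T\pi_2}$. A GSOS law $\lambda$ induces the lifting $\overline Tc=\pi_2\circ\lambda_X\circ T\tup{\id,c}$. Both constructions preserve morphisms of laws. For a plain law their composite gives $\overline Tc=\lambda_X\circ Tc$.

If an endofunctor $\Sigma$ has free algebras, we write $\T_\Sigma$ for the resulting free monad and $\iota\colon\Sigma\To T_\Sigma$ for the inclusion of the generators.

\section{Distributive Laws of Quotient Monads}\label{sec:quot}

In this section $\C$, $\T$, $\E$ and $F$ are arbitrary, except that the quotient $q\colon\T\To\K$ of $\T$ by $\E$ is assumed to exist.

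\subsection{Laws over Plain Functors}

\begin{definition}
A \emph{$\K$-valued law} of $\T$ over $F$ is a natural transformation $\delta\colon TF\To FK$ such that
\begin{equation}\label{eq:valued}
\delta\circ\eta_F=F\eta',\qquad \delta\circ\mu_F=F\mu'\circ\delta_K\circ T\delta .
\end{equation}
It \emph{respects} $\E$ if $\delta\circ l_F=\delta\circ r_F$. We put $b_X=F\mu'_X\circ\delta_{KX}\colon TFKX\to FKX$.
\end{definition}

\begin{lemma}\label{lem:b}
For a $\K$-valued law $\delta$, each $\tup{FKX,b_X}$ is a $\T$-algebra, and the arrows $FKf$, $F\mu'_X$ and $\delta_X$ are homomorphisms. If $\delta$ respects $\E$, then $b_X$ satisfies $\E$.
\end{lemma}

\begin{proof}
The claim for $FKf$ is the naturality of $b$, and the claim for $\delta_X$ is the second equation in~\eqref{eq:valued}. For $F\mu'_X$ we compute
\[
F\mu'_X\circ b_{KX}=F\mu'_X\circ FK\mu'_X\circ\delta_{KKX}=b_X\circ TF\mu'_X .
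\]
The algebra axioms follow: $b_X\circ\eta_{FKX}=F\mu'_X\circ F\eta'_{KX}=\id$, and
\[
b_X\circ\mu_{FKX}=F\mu'_X\circ b_{KX}\circ T\delta_{KX}=b_X\circ TF\mu'_X\circ T\delta_{KX}=b_X\circ Tb_X .
\]
The last claim holds because $b_X$ factors through $\delta_{KX}$.
\end{proof}

\begin{theorem}\label{thm:all}
The assignment $\kappa\mapsto\kappa\circ q_F$ is a bijection from the distributive laws of $\K$ over $F$ to the $\K$-valued laws of $\T$ over $F$ that respect $\E$.
\end{theorem}

\begin{proof}
Let $\delta$ be a $\K$-valued law that respects $\E$. By Lemma~\ref{lem:b} and freeness, there is a unique homomorphism
\begin{equation}\label{eq:kappa}
\kappa_X\colon\tup{KFX,a_{FX}}\to\tup{FKX,b_X}\qquad\text{with}\qquad\kappa_X\circ\eta'_{FX}=F\eta'_X .
\end{equation}
For $f\colon X\to Y$, the homomorphisms $\kappa_Y\circ KFf$ and $FKf\circ\kappa_X$ agree on $\eta'_{FX}$, so $\kappa$ is natural by (U). The unit axiom is part of~\eqref{eq:kappa}. The two sides
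\[
\kappa_X\circ\mu'_{FX}\qquad\text{and}\qquad F\mu'_X\circ\kappa_{KX}\circ K\kappa_X
\]
of the multiplication axiom are homomorphisms into $\tup{FKX,b_X}$. Both give $\kappa_X$ when composed with $\eta'_{KFX}$, so they are equal by (U). Thus $\kappa$ is a law. The homomorphisms $\kappa_X\circ q_{FX}$ and $\delta_X$ out of the free $\T$-algebra $TFX$ agree on $\eta_{FX}$, so $\kappa\circ q_F=\delta$.

Conversely, let $\kappa$ be a law of $\K$. Put $\delta=\kappa\circ q_F$ and define $b$ from $\delta$ as before. By Lemma~\ref{lem:q}, $\delta$ respects $\E$ and satisfies the first equation in~\eqref{eq:valued}. Moreover,
\begin{align*}
\kappa_X\circ a_{FX}&=\kappa_X\circ\mu'_{FX}\circ q_{KFX}
=F\mu'_X\circ\kappa_{KX}\circ K\kappa_X\circ q_{KFX}\\
&=F\mu'_X\circ\kappa_{KX}\circ q_{FKX}\circ T\kappa_X=b_X\circ T\kappa_X .
\end{align*}
Hence $\delta_X\circ\mu_{FX}=\kappa_X\circ a_{FX}\circ Tq_{FX}=b_X\circ T\delta_X$, which is the second equation. The same display shows that $\kappa$ satisfies~\eqref{eq:kappa}, so it is determined by $\delta$.
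\end{proof}

Following~\cite{BHKR}, a law $\lambda$ of $\T$ over $F$ \emph{preserves} $\E$ if $Fq\circ\lambda\circ l_F=Fq\circ\lambda\circ r_F$. We obtain the main theorem of that paper without its assumptions.

\begin{theorem}\label{thm:descent}
A law $\lambda$ of $\T$ over $F$ preserves $\E$ if and only if $q$ is a morphism from $\lambda$ to some law $\kappa$ of $\K$ over $F$. In that case $\kappa$ is unique.
\end{theorem}

\begin{proof}
Put $\delta=Fq\circ\lambda$. Then $\delta\circ\eta_F=F\eta'$. Since $q$ is a monad morphism and $\lambda$ is natural,
\[
\delta\circ\mu_F=F\mu'\circ Fq_K\circ FTq\circ\lambda_T\circ T\lambda
=F\mu'\circ Fq_K\circ\lambda_K\circ TFq\circ T\lambda=F\mu'\circ\delta_K\circ T\delta .
\]
So $\delta$ is a $\K$-valued law. It respects $\E$ exactly when $\lambda$ preserves $\E$. Apply Theorem~\ref{thm:all}.
\end{proof}

One might try to weaken Definition~\ref{def:quot} and ask only that $q$ be universal among monad morphisms with $q\circ l=q\circ r$. The theorem then fails.

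\begin{example}
Let $\C$ have three objects $X$, $Y$ and $1$, with $1$ terminal. Besides identities and arrows to $1$, it has an involution $e\neq\id$ of $X$ and two arrows $f,g\colon X\to Y$, with $fe=f$ and $ge=g$. Take $T=E=\Id$, $l=\id$, $r_X=e$, $r_Y=\id$ and $r_1=\id$.

Let $\K$ be any monad whose unit satisfies $\eta'\circ l=\eta'\circ r$. Then $KX\neq X$. If $KY=Y$, the arrow $Kf$ forces $KX=Y$, and naturality gives $f=\eta'_X=g$, which is false. So $KY=1$, and the arrow $\mu'_X$ forces $KX=1$. Thus the constant monad at $1$ is the only such monad, and it is universal. Now let $F$ be constant at $Y$. The identity law of $\T$ over $F$ preserves $\E$, but there is no transformation $KF\To FK$, since there is no arrow $1\to Y$.
\end{example}

\subsection{Laws over Copointed Functors and Comonads}

The corresponding results in~\cite[Propositions~4.10 and~4.12]{BHKR} are proved by cancelling the epimorphism $q$. We use (U) instead.

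\begin{proposition}\label{prop:copointed}\leavevmode
\begin{enumerate}
\item A law $\kappa$ of $\K$ over $F$ is a law over $\tup{F,\epsilon}$ if and only if $\delta=\kappa\circ q_F$ satisfies $\epsilon_K\circ\delta=q\circ T\epsilon$.
\item Theorem~\ref{thm:descent} holds for laws over copointed functors and over comonads.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\epsilon_K\circ\kappa=K\epsilon$, compose with $q_F$. Conversely, the stated equation gives
\[
\epsilon_{KX}\circ b_X=\mu'_X\circ\epsilon_{KKX}\circ\delta_{KX}=\mu'_X\circ q_{KX}\circ T\epsilon_{KX}=a_X\circ T\epsilon_{KX}.
\]
So $\epsilon_{KX}\circ\kappa_X$ and $K\epsilon_X$ are homomorphisms into $\tup{KX,a_X}$. They agree on $\eta'_{FX}$, hence are equal.

(2) Let $\delta=Fq\circ\lambda$. The copointed case follows from (1), since $\epsilon_K\circ\delta=q\circ\epsilon_T\circ\lambda=q\circ T\epsilon$.

For a comonad, note first that $F_\lambda$ maps $\Alg(\T,\E)$ into itself. Indeed, if $\tup{A,\alpha}$ satisfies $\E$, then $\alpha=\alpha'\circ q_A$ for the homomorphism $\alpha'\colon KA\to A$ extending $\id_A$, and so $F\alpha\circ\lambda_A=F\alpha'\circ\delta_A$ satisfies $\E$. Next, $\tup{FKX,b_X}=F_\lambda\tup{KX,a_X}$ by Lemma~\ref{lem:q}, and the comultiplication axiom for $\lambda$ makes each $\gamma_A$ a homomorphism $F_\lambda\tup{A,\alpha}\to F_\lambda F_\lambda\tup{A,\alpha}$. Therefore $\gamma_{KX}\circ\kappa_X$ and $F\kappa_X\circ\kappa_{FX}\circ K\gamma_X$ are homomorphisms into $F_\lambda F_\lambda\tup{KX,a_X}$, which satisfies $\E$. Both give $FF\eta'_X\circ\gamma_X$ on $\eta'_{FX}$, so they are equal.
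\end{proof}

\subsection{Rules modulo Equations}

Now let $\T=\T_\Sigma$. The \emph{rule} of a $\K$-valued law $\delta$ is $\rho=\delta\circ\iota_F\colon\Sigma F\To FK$. In the GSOS case $\C$ is assumed to have binary products, $\delta$ is a $\K$-valued law over $\Id\times F$ with $\pi_1\circ\delta=q\circ T\pi_1$, and its rule is $\rho=\pi_2\circ\delta\circ\iota\colon\Sigma(\Id\times F)\To FK$. The rule of a law $\kappa$ of $\K$ is the rule of the associated $\delta$.

\begin{proposition}\label{prop:rules}
In both the plain and the GSOS case, every natural transformation $\rho$ of the stated type is the rule of exactly one $\delta$. Hence the laws of $\K$ correspond to the rules whose $\delta$ respects $\E$.
\end{proposition}

\begin{proof}
In the plain case, give $FKX$ the $\Sigma$-algebra structure $c_X=F\mu'_X\circ\rho_{KX}$. As in Lemma~\ref{lem:b}, the arrows $FKf$ and $F\mu'_X$ are $\Sigma$-homomorphisms. Let $\delta_X\colon TFX\to FKX$ be the $\Sigma$-homomorphism extending $F\eta'_X$. Naturality and the second equation in~\eqref{eq:valued} each compare two $\Sigma$-homomorphisms that agree on the generators of a free algebra, so both hold. Also $\delta_X\circ\iota_{FX}=c_X\circ\Sigma F\eta'_X=\rho_X$. Conversely, if $\delta$ has rule $\rho$, then $b_X\circ\iota_{FKX}=c_X$, so $\delta_X$ is this $\Sigma$-homomorphism by Lemma~\ref{lem:b}.

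In the GSOS case, apply the plain case to $\Id\times F$ and $\tup{q\circ\iota\circ\Sigma\pi_1,\rho}$. The first component is forced by $\pi_1\circ\delta=q\circ T\pi_1$. With this component, $\pi_1$ is a $\Sigma$-homomorphism into $\tup{KX,a_X\circ\iota_{KX}}$. So $\pi_1\circ\delta$ and $q\circ T\pi_1$ are $\Sigma$-homomorphisms, and they agree on generators.

The last statement follows from Theorem~\ref{thm:all} and Proposition~\ref{prop:copointed}(1).
\end{proof}

For trivial equations ($l=r$) this is the usual correspondence between rules and laws of a free monad~\cite{TP,LPW}. Say that a law $\kappa$ of $\K$ is \emph{presented over $q$} if $q$ is a morphism $\lambda\To\kappa$ for some law $\lambda$ of $\T$ of the same kind. These are the laws that Theorem~\ref{thm:descent} produces.

\begin{corollary}\label{cor:factor}
A plain or GSOS law of $\K$ is presented over $q$ if and only if its rule factors through $Fq\colon FT\To FK$.
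\end{corollary}

\begin{proof}
If $\lambda$ has rule $\bar\rho$, then the $\K$-valued law obtained by composing $\lambda$ with $q$ has rule $Fq\circ\bar\rho$. By Proposition~\ref{prop:rules}, it equals the $\K$-valued law of $\kappa$ exactly when the rules agree.
\end{proof}

\begin{example}[Determinisation]\label{ex:det}
Let $FX=(\Pow_\omega X)^A$ on $\Set$, with $A\ne\emptyset$. Let $\Sigma$ have a constant $0$, a binary symbol $+$ and a unary symbol $d$, and let $\E$ say that $0$ and $+$ form a semilattice. Define a GSOS rule by
\begin{align*}
\rho(0)(a)&=\emptyset,\\
\rho\big((x,\varphi)+(y,\psi)\big)(a)&=\varphi(a)\cup\psi(a),\\
\rho\big(d(x,\varphi)\big)(a)&=\big\{d\big(\textstyle\sum\varphi(a)\big)\big\}.
\end{align*}
The last clause is natural because the sum is taken in the semilattice $KX$. On a term built from $0$ and $+$, the value of $\delta$ depends only on the set of variables that occur. So $\delta$ respects $\E$, and we get a GSOS law $\kappa$ of $\K$ in which $d$ performs the subset construction.

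This law is not presented over any surjective monad morphism $\widetilde T\To K$ from a monad of terms, whatever the symbols and their arities. Otherwise, applying the presenting law to a term that denotes $d(x)$ gives a natural $s\colon\Id\times F\To F\widetilde T$ lying over the last clause of $\rho$. Fix $a\in A$. On the set $\{0,\dots,n\}$ let $\varphi_n$ be constant with value $\{1,\dots,n\}$, and put $R_n=s(0,\varphi_n)(a)$. This is a finite non-empty set of terms that denote $d(1+\dots+n)$. A term $t\in R_n$ contains all of the variables $1,\dots,n$, as one sees by evaluating in the two-element semilattice with $d=\id$. There are $2^n-2$ maps that fix $0$ and send $\{1,\dots,n\}$ onto $\{1,2\}$. By naturality they send $t$ into $R_2$, and the resulting terms are distinct. So $|R_2|\ge2^n-2$ for all $n$, a contradiction.
\end{example}

\section{Presentable Distributive Laws}\label{sec:pres}

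From now on $\C=\Set$, and we use the axiom of choice. A functor is \emph{polynomial} if it has the form $PX=\coprod_\sigma X^{\ar(\sigma)}$, where $\sigma$ ranges over a set of \emph{symbols} and each arity $\ar(\sigma)$ is a set. We identify the symbols with the elements of $P1$, and write elements of $PX$ as $\sigma(x)$ with $x\colon\ar(\sigma)\to X$. Polynomial functors are closed under sums, products, composition and free monads. By the Yoneda lemma they are \emph{projective}: a natural transformation out of a polynomial functor lifts along any componentwise surjective natural transformation. A functor is \emph{polynomial on non-empty sets} if its restriction to non-empty sets is isomorphic to that of a polynomial functor.

A subset $S\subseteq X$ \emph{supports} $u\in FX$ if $u$ is in the image of $FS\to FX$. In that case $Ff(u)$ depends only on the restriction of $f$ to $S$. For an infinite regular cardinal $\nu$, the functor $F$ is \emph{$\nu$-accessible} if every element has a support of size less than $\nu$. It is \emph{finitary} if one can take $\nu=\omega$. A $\nu$-accessible functor has a \emph{polynomial cover}, that is, a surjective natural transformation
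\begin{equation}\label{eq:cover}
p\colon P\To F,\qquad PX=\coprod_{n<\nu}Fn\times X^n,\qquad p(\sigma(x))=Fx(\sigma).
\end{equation}

\begin{definition}
A \emph{presentation} of a monad $\K$ is a surjective monad morphism $q\colon\T_\Sigma\To\K$ with $\Sigma$ polynomial. A law of $\K$ is \emph{presentable} if it is presented over some presentation of $\K$.
\end{definition}

These are the usual presentations by operation symbols and equations. A quotient map in the sense of Section~\ref{sec:monads} is surjective on $\Set$, and a surjective $q$ is the quotient by its kernel pair. A monad has a presentation exactly when it is accessible. It matters that $\Sigma$ consists of operation symbols. If arbitrary functors were admitted, every law $\kappa$ would be presented by itself, with $\Sigma=K$ and rule $F\iota\circ\kappa$.

We can now state our main result.

\begin{theorem}\label{thm:main}
For an accessible functor $F\colon\Set\to\Set$ the following are equivalent.
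\begin{enumerate}
\item $F$ is polynomial on non-empty sets.
\item Every GSOS law of an accessible monad $\K$ over $F$ is presented over every presentation of $\K$.
\item Every GSOS law of an accessible monad over $F$ is presentable.
\item Every law of an accessible monad over the cofree comonad of $F$ is presentable.
\end{enumerate}
If $F$ preserves finite intersections, these conditions hold exactly when $F$ is polynomial, and they are also equivalent to \textup{(2)} and to \textup{(3)} with plain laws in place of GSOS laws.
\end{theorem}

Preservation of finite intersections is only a normalisation. By a theorem of Trnkov\'a, it can be achieved for any set functor by redefining the functor at the empty set~\cite{AT}.

The necessity of (1) follows from a more precise statement. Call a plain law $\kappa$ of $\K$ over $F$ \emph{polynomially covered} if there are a polynomial functor $T$, a lifting $\overline T$ of it to $\Coalg(F)$, and a surjective natural transformation $q\colon T\To K$ such that
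\begin{equation}\label{eq:covered}
Fq_X\circ\overline Tc=\kappa_X\circ Kc\circ q_X\qquad\text{for all }c\colon X\to FX .
\end{equation}
No monad structure on $T$ is required. By Section~\ref{sec:laws}, $\kappa$ is polynomially covered as soon as it is presentable as a plain law, as a GSOS law, or as a law over the cofree comonad.

\begin{theorem}\label{thm:witness}
Let $F$ be $\nu$-accessible and not polynomial on non-empty sets. Then some monad with a presentation by symbols of arity at most $\nu$ has a plain law over $F$ that is not polynomially covered. If $F$ is finitary and preserves inverse images, the arities can be taken finite.
\end{theorem}

The second part applies, for instance, to the functors of finite subsets, finite multisets, finitely supported probability distributions and unordered pairs. We first deduce Theorem~\ref{thm:main}, and then prove Theorem~\ref{thm:witness}.

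\subsection{Laws over Polynomial Functors}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (2)$\Rightarrow$(3) is clear. Each of (3) and (4) implies (1) by Theorem~\ref{thm:witness}. Note that $F$ preserves surjections, since they split.

(1)$\Rightarrow$(2). The functor $\Id\times F$ is empty at $\emptyset$, so it is polynomial. Hence $\Sigma(\Id\times F)$ is projective, and every rule factors through $Fq$. Apply Corollary~\ref{cor:factor}.

(1)$\Rightarrow$(4). The category $\Coalg(F)$ does not depend on $F\emptyset$, so $D$ is the cofree comonad of a polynomial functor. Thus $DX$ is a set of trees whose nodes are labelled in $X$, and $D$ is polynomial. Let $\zeta_X\colon DX\to FDX$ be the cofree coalgebra and $\epsilon$ the counit. For a coalgebra $\tup{X,c}$, let $c^\infty\colon X\to DX$ be the coalgebra morphism with $\epsilon_X\circ c^\infty=\id$.

Let $\overline K$ be a lifting of $\K$. The arrows $\rho_X=FK\epsilon_X\circ\overline K\zeta_X$ form a natural transformation $KD\To FK$. Since $Kc^\infty$ is a coalgebra morphism, $\overline Kc=\rho_X\circ Kc^\infty$. Take a polynomial cover $p\colon\Sigma\To K$. As $\Sigma D$ is projective, there is $\bar\rho\colon\Sigma D\To F\Sigma$ with $Fp\circ\bar\rho=\rho\circ p_D$. Then $\overline\Sigma c=\bar\rho_X\circ\Sigma c^\infty$ defines a lifting of $\Sigma$, and $p$ is a natural transformation $\overline\Sigma\To\overline K$.

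The forgetful functor $\Coalg(F)\to\Set$ creates colimits and reflects isomorphisms. So the transfinite construction of free $\overline\Sigma$-algebras lies over that of free $\Sigma$-algebras and converges with it. The free monad on $\overline\Sigma$ is therefore a lifting $\overline T$ of $\T_\Sigma$. Now $p$ extends to a monad morphism $\overline T\To\overline K$. Its underlying morphism $\T_\Sigma\To\K$ is surjective because $p$ is. This proves (4).

Finally, let $F$ preserve finite intersections. Then $F\emptyset$ is the pullback of the two arrows $F1\to F2$, as it is for a polynomial functor. So under (1) the functor $F$ is polynomial. Then $\Sigma F$ is projective, and Corollary~\ref{cor:factor} gives the plain version of (2). This implies the plain version of (3), which implies (1) by Theorem~\ref{thm:witness}.
\end{proof}

\subsection{Laws over Other Accessible Functors}

This subsection proves Theorem~\ref{thm:witness}. We construct a law $\kappa_I$ for each set $I$. Assuming that these laws are polynomially covered, we show that the elements of $F$ have coherent choices of representatives in the cover~\eqref{eq:cover}, and conclude that $F$ is polynomial on non-empty sets.

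Fix a $\nu$-accessible $F$ and its cover $p\colon P\To F$. For a set $Z$ and $w\in FZ$, let $w_0,w_1\in F(2\times Z)$ be the images of $w$ under $z\mapsto(0,z)$ and $z\mapsto(1,z)$. If $w_0=w_1$ for all non-empty $Z$ and all $w$, then $Ff=Fg$ for all parallel maps $f,g$ with non-empty domain. In that case $F$ is constant on non-empty sets and there is nothing to prove. So we fix a non-empty $Z$ and $w\in FZ$ with
\begin{equation}\label{eq:w}
w_0\neq w_1 .
\end{equation}
In particular $F1\neq\emptyset$, so there is a natural transformation $\theta\colon\Id\To F$.

\subsubsection*{The laws $\kappa_I$}
For a set $I$ put
\[
GX=(FX)^I\times X,\qquad HX=GX+(X^I\times X),
\]
and let $\K=\K_I$ be the free monad on the accessible functor $H$. Write $j\colon G\To K$ and $\mathsf f\colon\Id^I\times\Id\To K$ for the two components of $H\To K$. The functor $H$ is a quotient of the polynomial functor $(P^I\times\Id)+(\Id^I\times\Id)$, so $\K$ has a presentation with this signature. Its arities are at most $\nu$ if $|I|\le\nu$, and they are finite if $\nu=\omega$ and $I$ is finite.

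Consider the strength
\[
\st_X\colon(FX)^I\times FX\to FGX,\qquad\st_X(u,v)=F\big(x\mapsto(u,x)\big)(v).
\]
Let $\kappa=\kappa_I$ be the law of the free monad $\K$ whose rule $HF\To FK$ is $F\eta'\circ\pi_2$ on the first summand and $Fj\circ\st$ on the second. Thus
\begin{equation}\label{eq:kappaI}
\kappa_X(\mathsf f(u,v))=Fj_X(\st_X(u,v)).
\end{equation}

\begin{lemma}\label{lem:split}
If $\kappa_I$ is polynomially covered, then for pointed sets $X$ there are maps
\[
s_X\colon(FX)^I\times FX\to F\big((PX)^I\times X\big)\qquad\text{with}\qquad F(p^I\times\id)\circ s_X=\st_X ,
\]
natural with respect to pointed maps.
\end{lemma}

\begin{proof}
We first show that $j$ has a natural retraction. Projection to the last coordinate is a natural $H$-algebra structure on every set. It induces $\ell\colon K\To\Id$ with $\ell\circ\eta'=\id$. Since $\K$ is free, $K\cong\Id+GK+(K^I\times K)$, and $j$ is $G\eta'$ followed by the inclusion of the middle summand. Define $\beta\colon K\To G$ to be $G\ell$ on that summand. On the other two, let it be $\ell$ followed by $x\mapsto((\theta x)_{i\in I},x)$. Then $\beta\circ j=\id$.

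Let $T$, $\overline T$ and $q$ be as in~\eqref{eq:covered}. By projectivity there are natural transformations
\[
t\colon\Id^I\times\Id\To T,\qquad g\colon T\To P^I\times\Id,
\]
with $q\circ t=\mathsf f$ and $(p^I\times\id)\circ g=\beta\circ q$. For a set $X$ with base point $*$, put $Y=FX+X$ and $c=F\inr\circ[\id,\theta_X]\colon Y\to FY$. Let $h\colon Y\to X$ send $FX$ to $*$ and be the identity on $X$. The coalgebra $\tup{Y,c}$ is functorial in $X$, the map $h$ is natural for pointed maps, and $Fh\circ c\circ\inl=\id$. So
\[
s_X(u,v)=F(g_X\circ Th)\Big(\overline Tc\big(t_Y(\inl\circ u,\inl(v))\big)\Big)
\]
is natural for pointed maps. By~\eqref{eq:covered}, naturality of $q$ and $\kappa$, and~\eqref{eq:kappaI},
\begin{align*}
F(p^I\times\id)(s_X(u,v))
&=\big(F\beta_X\circ FKh\circ\kappa_Y\circ Kc\big)\big(\mathsf f(\inl\circ u,\inl(v))\big)\\
&=\big(F\beta_X\circ\kappa_X\circ K(Fh\circ c)\big)\big(\mathsf f(\inl\circ u,\inl(v))\big)\\
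&=F\beta_X\big(\kappa_X(\mathsf f(u,v))\big)=\st_X(u,v).\qedhere
\end{align*}
\end{proof}

\subsubsection*{Families and their supports}
Let $\El$ be the following category. An object $e=(X_e,u_e)$ is a pointed set $X_e$ with an element $u_e\in FX_e$. An arrow $e\to e'$ is a pointed map $f$ with $Ff(u_e)=u_{e'}$. An element of $FX$, or an object of $\El$, \emph{lies over} $a\in F1$ if $a$ is its image under the map to $1$. A \emph{representative} of $e$ is an element $t\in PX_e$ with $p(t)=u_e$.

For a family $d=(d_i)_{i\in I}$ of objects, put $R_d=\prod_iPX_{d_i}$ and $u_d=(u_{d_i})_i$. A representative of $d$ is an element $t\in R_d$ such that each $t_i$ represents $d_i$. A family of arrows $f\colon d\to d'$ gives the map $R_f=\prod_iPf_i$.

Suppose that $\kappa_I$ is polynomially covered, and take $s$ from Lemma~\ref{lem:split}. Choose a base point in $Z$. Let $W_d$ be the coproduct of $Z$ and all $X_{d_i}$ in pointed sets. Its injections $\inj_Z,\inj_i$ have retractions $\pr_Z,\pr_i$, which collapse the other summands to the base point. Define
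\[
y_d=F\Big(\prod_iP\pr_i\times\pr_Z\Big)\Big(s_{W_d}\big((F\inj_i(u_{d_i}))_i,\,F\inj_Z(w)\big)\Big)\in F(R_d\times Z).
\]
A family $f\colon d\to d'$ induces a pointed map $W_d\to W_{d'}$ that commutes with the injections and the retractions. The two properties of $s$ therefore give
\begin{align}
F(R_f\times Z)(y_d)&=y_{d'},\label{eq:y1}\\
F\Big(\prod_ip\times Z\Big)(y_d)&=F\big(z\mapsto(u_d,z)\big)(w).\label{eq:y2}
\end{align}
Call $S\subseteq R_d$ a \emph{support of $d$} if $S\times Z$ supports $y_d$.

We say that $F$ \emph{preserves non-empty inverse images} if, whenever $S$ supports $Fg(u)$ and $g^{-1}(S)\neq\emptyset$, the set $g^{-1}(S)$ supports $u$.

\begin{lemma}\label{lem:supp}
Let $f\colon d\to d'$ be a family of arrows, and let $S$ and $S'$ be supports of $d$ and $d'$.
\begin{enumerate}
\item If $R_f$ is injective on $S$, then $S$ contains a representative $t$ of $d$ with $R_f(t)\in S'$. In particular, every support contains a representative.
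\item If $F$ preserves non-empty inverse images and $R_f$ is surjective, then $d$ has a representative $t$ with $R_f(t)\in S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\chi\colon R_d\to2$ write $y_d[\chi]=F(\chi\times Z)(y_d)$. This depends only on the restriction of $\chi$ to $S$. Let $\chi$ be the characteristic function of the set of representatives of $d$. By~\eqref{eq:y2} we have $y_d[\chi]=w_1$, and $y_{d'}[0]=w_0$ for the constant function $0$.

Let $\chi'\colon R_{d'}\to2$ be the characteristic function of the set of all $R_f(t)$ with $t\in S$ a representative. By injectivity, $\chi'\circ R_f$ and $\chi$ agree on $S$. So~\eqref{eq:y1} gives $y_{d'}[\chi']=y_d[\chi'\circ R_f]=w_1$. If $\chi'$ vanished on $S'$, this element would be $w_0$, contrary to~\eqref{eq:w}. For the last claim take $f=\id$.

(2) The set $S'$ is non-empty by (1), and hence so is $R_f^{-1}(S')$. By~\eqref{eq:y1} it is a support of $d$, so it contains a representative.
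\end{proof}

\subsubsection*{The choice of $I$}
We prove the two parts of Theorem~\ref{thm:witness} together, by contraposition. Assume one of the following.
\begin{itemize}
\item[(A)] The law $\kappa_I$ is polynomially covered for $|I|=\nu$.
\item[(B)] $\nu=\omega$, the functor $F$ preserves inverse images, and $\kappa_I$ is polynomially covered for all finite $I$.
\end{itemize}
We must show that $F$ is polynomial on non-empty sets.

In case (A), take $|I|=\nu$, and call a set \emph{small} if it has fewer than $\nu$ elements.

In case (B), let $w$ lie over $a\in F1$, and first take $|I|=1$. The object $(1,a)$ has a finite support $S'\subseteq P1$. Every object $e$ over $a$ has an arrow to $(1,a)$, and $PX_e\to P1$ is surjective. By Lemma~\ref{lem:supp}(2), $e$ has a representative whose symbol lies in $S'$. Let $m\ge1$ bound the arities of these symbols. Then for every non-empty $X$, each element of $FX$ over $a$ has a support with at most $m$ elements. By~\eqref{eq:y2}, this applies to $y_d$ for all finite $I$ and all $d$. Now take $|I|=2m^2$, and call a set \emph{small} if it has at most $m$ elements.

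In both cases we have fixed a set $I$ with the following properties.
\begin{itemize}
\item[(S1)] Every $I$-indexed family has a small support, and every small set injects into $I$.
\item[(S2)] For every small $S\subseteq R_d$ there is $N\subseteq I$ such that distinct elements of $S$ differ at some coordinate in $N$, and $S\times S'$ injects into $I\setminus N$ for every small set $S'$.
\end{itemize}
For (S2), put into $N$ one coordinate for each pair of distinct elements of $S$.

\subsubsection*{Two diagonal arguments}

\begin{lemma}\label{lem:eq}
For any objects $e,e'$ of $\El$ there is a representative $t$ of $e$ such that $Pf(t)$ is the same for all arrows $f\colon e\to e'$.
\end{lemma}

\begin{proof}
Suppose not. Then every representative of $e$ has at least two images, and in particular there is an arrow $e\to e'$. Let $d$ be the constant family at $e$. Choose a small support $S$ of $d$, and choose $N$ as in (S2). Let $d'_i=e$ for $i\in N$ and $d'_i=e'$ otherwise. Choose a small support $S'$ of $d'$ and an injection $(t,t')\mapsto i(t,t')$ from $S\times S'$ to $I\setminus N$.

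Define $f\colon d\to d'$ as follows. For $i\in N$ let $f_i=\id$. If $i=i(t,t')$ and $t$ represents $d$, choose $f_i\colon e\to e'$ with $Pf_i(t_i)\neq t'_i$. Choose the remaining $f_i$ arbitrarily. Then $R_f$ is injective on $S$. By Lemma~\ref{lem:supp}(1) there is a representative $t\in S$ with $t'=R_f(t)\in S'$. This contradicts the choice of $f_i$ at $i=i(t,t')$.
\end{proof}

\begin{corollary}\label{cor:inv}
$F$ preserves non-empty inverse images.
\end{corollary}

\begin{proof}
Let $u\in FX$ and $g\colon X\to Y$, and let $S$ support $Fg(u)$. Take a base point of $X$ in $g^{-1}(S)$, and give $2$ the base point $1$. Let $\chi$ be the characteristic function of $S$. The maps $\chi\circ g$ and the constant $1$ are pointed, and they send $u$ to the same element of $F2$. By Lemma~\ref{lem:eq}, $u$ has a representative $\sigma(x)$ with $\chi\circ g\circ x=1$. So $x$ takes its values in $g^{-1}(S)$, which therefore supports $u$.
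\end{proof}

\begin{lemma}\label{lem:symbol}
For every $a\in F1$ there is a symbol $\sigma\in P1$ such that every object over $a$ has a representative of the form $\sigma(x)$.
\end{lemma}

\begin{proof}
Suppose not. For each $\sigma\in P1$ choose an object $e_\sigma$ over $a$ that has no such representative. Let $d'$ be the constant family at $(1,a)$. Choose a small support $S'\subseteq(P1)^I$ of $d'$ and an injection $t'\mapsto i(t')$ from $S'$ to $I$. Put $d_i=e_{t'_i}$ if $i=i(t')$, and $d_i=(1,a)$ for all other $i$.

The unique family $f\colon d\to d'$ has $R_f$ surjective. By Corollary~\ref{cor:inv} and Lemma~\ref{lem:supp}(2), $d$ has a representative $t$ with $t'=R_f(t)\in S'$. At $i=i(t')$, the element $t_i$ represents $e_{t'_i}$ and has symbol $t'_i$. This is a contradiction.
\end{proof}

\subsubsection*{Conclusion of the proof}
The passage from these two lemmas to an initial object is Freyd's argument; compare~\cite[1.829]{FS} and~\cite{AV}.

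\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Fix $a\in F1$, and let $\El_a$ be the full subcategory of objects over $a$. For a symbol $\sigma$, let $\hat\sigma$ be the object $\big(\ar(\sigma)+\{*\},\,p(\sigma(\inl))\big)$. A representative $\sigma(x)$ of $e$ gives an arrow $[x,*]\colon\hat\sigma\to e$. So by Lemma~\ref{lem:symbol}, $\El_a$ has an object $W$ with an arrow to every object. By Lemma~\ref{lem:eq}, for any $e,e'$ in $\El_a$ there is an arrow into $e$ that equalises all arrows $e\to e'$. By precomposition, we may take $W$ as its domain.

In particular, $W$ has an endomorphism $h$ with $k\circ h=h$ for all endomorphisms $k$. It is idempotent, and it splits through its image as $h=i\circ h'$, with $h'\colon W\to W_0$ and $h'\circ i=\id$. For an endomorphism $k$ of $W_0$ we get $i\circ k\circ h'\circ h=h$, and hence $k=\id$. The object $W_0$ has an arrow to every object. Two arrows $f,f'\colon W_0\to e$ are equalised by some $c\colon W\to W_0$. Since $c\circ i=\id$, they are equal. So $W_0$ is initial in $\El_a$.

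Write $W_0=(n+\{*\},u)$ for a set $n$, and let $F_aX$ be the set of elements of $FX$ over $a$. Initiality says that for each $x_0\in X$ the map
\[
\phi_{x_0}\colon X^n\to F_aX,\qquad\phi_{x_0}(x)=F[x,x_0](u),
\]
is a bijection. It remains to show that it does not depend on $x_0$.

Let $V=n+\{*,*'\}$, with inclusion $v\colon n\to V$. There is $v'\colon n\to V$ with $\phi_*(v)=\phi_{*'}(v')$. Let $\pi\colon V\to n+\{*\}$ identify $*'$ with $*$. Applying $F\pi$ gives $\phi_*(\pi\circ v)=\phi_*(\pi\circ v')$. So $\pi\circ v'=\pi\circ v$, which forces $v'=v$. Thus $\phi_*(v)=\phi_{*'}(v)$. Applying $F[x,x_0,x_1]$ to this equation gives $\phi_{x_0}(x)=\phi_{x_1}(x)$.

Hence $F_aX\cong X^n$, naturally in non-empty $X$. Since $FX=\coprod_{a\in F1}F_aX$, the functor $F$ is polynomial on non-empty sets.
\end{proof}

\subsection{Sharpness}

For a finitary functor, Theorem~\ref{thm:witness} uses countable arities in general, and finite arities when inverse images are preserved. We show that finite arities do not suffice in general.

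Let $BX$ be the free Boolean algebra on $X$. As a set functor, $B$ is the finitary part of the neighbourhood functor. It is not polynomial on non-empty sets: the element $x\vee y$ of $B\{x,y\}$ is fixed by the transposition but not by the constant maps, and this is impossible in a polynomial functor.

\begin{theorem}\label{thm:bool}
Let $q\colon\T_\Sigma\To\K$ be a presentation with finite arities. Then every plain or GSOS law of $\K$ over $B$ is presented over $q$.
\end{theorem}

\begin{proof}
We use the Chinese remainder theorem for Boolean algebras. Given finitely many surjective homomorphisms with a common domain, and elements of their codomains that agree pairwise in the pushouts, these elements have a common preimage. (Dually, continuous maps to $2$ on finitely many closed subsets of a Stone space that agree on the overlaps have a common continuous extension.) We also use two kinds of pushout in $\Set$. Both are sent by the left adjoint $B$ to pushouts of Boolean algebras.

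(a) The functor $T=T_\Sigma$ preserves the pushout of two surjections $f,g$ with a common domain. Indeed, two terms identified in the pushout have the same shape and finitely many leaves. So one is turned into the other in finitely many steps, each of which replaces the variable at one leaf by a variable with the same image under $f$ or under $g$.

(b) The naturality square of $q$ at a surjection $f\colon X\to Y$ is a pushout. Indeed, let $\alpha\circ Tf=\beta\circ q_X$, and let $f'$ be a section of $f$. Then $\gamma=\beta\circ Kf'$ satisfies $\gamma\circ q_Y=\alpha$. Since $q$ is surjective, it follows that $\gamma\circ Kf=\beta$ and that $\gamma$ is unique.

Let $G$ be $\Sigma B$ or $\Sigma(\Id\times B)$, and let $\rho\colon G\To BK$ be a rule. By Corollary~\ref{cor:factor} we need $s\colon G\To BT$ with $Bq\circ s=\rho$. The functor $G$ is finitary, so it is enough to define $s$ on finite ordinals. It preserves finite intersections, because $B$ and $\Sigma$ do. Suppose that the maps $s_m$ have been defined for $m<n$ and are natural for all maps between these ordinals.

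Call $u\in Gn$ \emph{degenerate} if $u=Gi(u')$ for an injection $i\colon m\to n$ with $m<n$. In that case put $s_n(u)=BTi(s_m(u'))$. This is well defined, because any two such expressions for $u$ come from a common one over the intersection.

Let $u$ be non-degenerate. Call $y\in BTn$ \emph{admissible} for $u$ if
\[
Bq_n(y)=\rho_n(u),\qquad BTf(y)=s_m(Gf(u))\quad\text{for all surjections }f\colon n\to m,\ m<n .
\]
The prescribed values agree pairwise in the pushouts. For two surjections this follows from (a) and the naturality of $s$ below $n$. For a surjection and $q_n$ it follows from (b), the naturality of $\rho$, and $Bq_m\circ s_m=\rho_m$. So an admissible $y$ exists.

The admissible elements for $u$ are closed under binary joins. A permutation $\pi$ of $n$ carries them to admissible elements for $G\pi(u)$. So the join of the orbit of $y$ under the stabiliser of $u$ is admissible and is fixed by that stabiliser. Take this join as $s_n(u)$ for one $u$ in each orbit of non-degenerate elements, and extend equivariantly.

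By construction and the induction hypothesis, $Bq_n\circ s_n=\rho_n$, and $s$ is natural for permutations of $n$, for injections $m\to n$, and for surjections $n\to m$ with $m<n$. Every map between ordinals at most $n$ is a composite of such maps and maps between smaller ordinals. This completes the induction.
\end{proof}

Finally, accessibility of $F$ cannot be omitted from Theorem~\ref{thm:main}. The following result should be compared with Example~\ref{ex:det}. Its proof reads off inference rules from a natural transformation, an idea that goes back to~\cite{TP,Bartels}.

\begin{theorem}\label{thm:pow}
Let $F=\Pow(-)^A$, where $\Pow$ is the full powerset functor, and let $q\colon\T_\Sigma\To\K$ be any presentation. Then every plain or GSOS law of $\K$ over $F$ is presented over $q$.
\end{theorem}

\begin{proof}
The functors $\Sigma F$ and $\Sigma(\Id\times F)$ are sums of functors of the form $GX=X^I\times(\Pow X)^L$. By Corollary~\ref{cor:factor}, it suffices to factor any $\rho\colon G\To\Pow K$ through $\Pow q$. Let $\nu$ be an infinite cardinal such that every term has at most $\nu$ variables.

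A \emph{clause} is a pair $(J,t)$ with $J\subseteq L$ and $t\in T(I+J\times\nu)$. It applies to $(x,S)\in GX$ if $J=\{j\mid S_j\neq\emptyset\}$. Its \emph{instances} there are the terms $T[x,y](t)$, where $y\colon J\times\nu\to X$ maps each $\{j\}\times\nu$ into $S_j$. It has no instances where it does not apply. The set of instances is natural in $X$. Call a clause \emph{sound for $X$} if $q$ maps its instances at each $(x,S)\in GX$ into $\rho_X(x,S)$, and \emph{sound} if it is sound for all $X$. Let $s_X(x,S)$ be the set of all instances of sound clauses. Then $s\colon G\To\Pow T$ is natural, and $q[s_X(x,S)]\subseteq\rho_X(x,S)$.

For the reverse inclusion, let $k\in\rho_X(x,S)$ and $J=\{j\mid S_j\neq\emptyset\}$. Let $\xi>\nu$ be a cardinal with $\xi\ge|X|$. Put $V=I+J\times\xi$. Let $g\in GV$ consist of the inclusion of $I$, the sets $\{j\}\times\xi$ for $j\in J$, and empty sets for $j\notin J$. There is $\pi\colon V\to X$ with $G\pi(g)=(x,S)$. By naturality of $\rho$ and surjectivity of $q$, there is a term $t'\in TV$ with
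\[
q(t')\in\rho_V(g)\qquad\text{and}\qquad K\pi(q(t'))=k .
\]
Write $t'=T(I+J\times i)(t_\xi)$ for an injection $i\colon\nu\to\xi$. The clause $(J,t_\xi)$ has the instance $T\pi(t')$ at $(x,S)$, and $q$ maps this instance to $k$.

This clause is sound for every $X'$ with $|X'|\le\xi$. To see this, let $y'$ define an instance at $(x',S')\in GX'$. As $\xi>\nu$, the map $y'$ extends along $J\times i$ to a map that sends each $\{j\}\times\xi$ onto $S'_j$. Together with $x'$ this gives $\pi'\colon V\to X'$ with $G\pi'(g)=(x',S')$. The instance is $T\pi'(t')$, and its image $K\pi'(q(t'))$ lies in $\rho_{X'}(x',S')$ by naturality.

There is only a set of clauses, so one clause occurs as $(J,t_\xi)$ for arbitrarily large $\xi$. This clause is sound, and hence $k\in q[s_X(x,S)]$.
\end{proof}

\section{Discussion and Conclusion}\label{sec:conc}

A distributive law passes to a quotient monad exactly when it preserves the equations, and this needs nothing beyond the existence of the quotient. Over accessible set functors, the construction reaches all laws exactly for polynomial behaviour. For the other behaviours one has to let rules take their values modulo the equations, as in Example~\ref{ex:det}. Proposition~\ref{prop:rules} shows that such rules give every plain and every GSOS law.

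The closest earlier work is~\cite{BHKR}; see also~\cite[Chapter~7]{Rot}, and~\cite{BPSZ} for an application to string diagrams. The ideas behind Section~\ref{sec:quot} appear in two remarks of~\cite{BHKR}. Remark~4.4 there, credited to Ghani, uses Street's correspondence~\cite{Street} between laws and monad morphisms into a right Kan extension. Our $\K$-valued laws are such morphisms written out, so that neither the Kan extension nor a free monad on $E$ has to exist. Remark~4.5 there relates the quotient law to a restriction of $F_\lambda$, as Manes and Mulry~\cite{MM} do for laws between monads. Equations in operational semantics are also treated by Lenisa, Power and Watanabe~\cite{LPW}. Later work on laws between monads~\cite{DPS,PRSW,FTMH} asks which equations a canonical law preserves. We know of no earlier answer to the converse question of Section~\ref{sec:pres}.

Polynomial functors have classical characterisations by preservation, or weak preservation, of connected limits~\cite{CJ,AV}. The new step in our proof is to obtain such preservation properties from the presentability of laws. Goncharov, Hofmann, Nora, Schr\"oder and Wild~\cite{GHNSW} recently characterised the accessible set functors that have a Kleisli law over the powerset monad, and showed that this law is unique. Their question is different from ours, but there too the full powerset functor shows that a bound on the functor is needed.

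Three questions remain open. We have not classified the finitary functors over which all laws of finitary monads are presentable. By Theorems~\ref{thm:witness} and~\ref{thm:bool}, some of them are not polynomial on non-empty sets, and none of those preserves inverse images. We have no classification for functors that are not accessible. Finally, our results on presentability cover only those comonads that are cofree, whereas Proposition~\ref{prop:copointed} covers all comonads.

\end{document}
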